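\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Law}{Law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title{\bf The Exact Weak Order of Two Heston Discretizations\\ for Measurable Payoffs and Every Feller Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the drift-implicit Milstein/Euler scheme for the log-Heston model and the full truncation Euler scheme. Both are shown to have weak order one for every Feller index $\nu>0$, on arbitrary grids, uniformly over measurable payoffs with growth below the critical moments. We also obtain a first order error expansion, whose leading term never vanishes identically. The only parameters excluded are $\rho=1$, $\theta=2\kappa$. For these we prove that the first scheme has exact order $\min\{1,\nu/2\}$ on equidistant grids, so the exclusion is necessary. The proofs combine a discrete Riccati recursion with a smoothing estimate on a short initial time interval.

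\medskip
\noindent\textsf{{\bf Key words:} \em Heston model, weak error, total variation, full truncation Euler scheme, Riccati equation}
\end{abstract}

\section{Introduction and Main Results}

In the Heston model \cite{heston}, the log-price $X$ of an asset and its variance $V$ solve
\begin{align*}
\mathrm{d}X_t&=\big(\mu-\tfrac12V_t\big)\dd t+\sqrt{V_t}\,\big(\rho\dd W_t+\sqrt{1-\rho^2}\dd B_t\big), & X_0&=x_0,\\
\mathrm{d}V_t&=\kappa(\lambda-V_t)\dd t+\theta\sqrt{V_t}\dd W_t, & V_0&=v_0,
\end{align*}
on $[0,T]$. The Brownian motions $W$ and $B$ are independent, $v_0,\kappa,\lambda,\theta>0$, $x_0,\mu\in\RR$ and $\rho\in[-1,1]$. The behaviour of the Cox--Ingersoll--Ross (CIR) process $V$ near zero is governed by the Feller index $\nu=2\kappa\lambda/\theta^2$.

Let $0=t_0<\dots<t_N=T$ be a grid with steps $h_n=t_{n+1}-t_n$ and mesh $\Delta=\max_nh_n$. Write $\Delta_nW$, $\Delta_nB$ for the Brownian increments and $\Delta_nZ=\rho\Delta_nW+\sqrt{1-\rho^2}\Delta_nB$. Altmayer and Neuenkirch \cite{AN} combined the drift-implicit Milstein scheme \cite{KGR} for $V$ with the Euler scheme for $X$:
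\begin{equation}\tag{D}
\begin{aligned}
x_{n+1}&=x_n+\big(\mu-\tfrac12v_n\big)h_n+\sqrt{v_n^+}\,\Delta_nZ,\\
v_{n+1}&=v_n+\kappa(\lambda-v_{n+1})h_n+\theta\sqrt{v_n^+}\,\Delta_nW+\tfrac{\theta^2}{4}\big((\Delta_nW)^2-h_n\big).
\end{aligned}
\end{equation}
With $a=\kappa\lambda-\theta^2/4$ and $v^\pm=\max\{\pm v,0\}$, the second line reads
\begin{equation}\label{square}
(1+\kappa h_n)v_{n+1}=\Big(\sqrt{v_n^+}+\tfrac\theta2\Delta_nW\Big)^2-v_n^-+ah_n .
\end{equation}
For $\nu\ge1/2$ we thus have $v_n\ge0$, and the positive parts have no effect. For $\nu<1/2$, (D) is the version used in the numerical experiments of \cite{AN}.

The main theorem of \cite{AN} gives every weak order below one, provided that $\nu>2$ and that the payoff has compact support and a H\"older continuous second derivative. Altmayer \cite{Alt} obtained order one for bounded measurable payoffs when $\nu>9/2$. Here we remove the restriction on $\nu$ together with the smoothness and the boundedness of the payoff. Our argument also covers the full truncation Euler scheme of Lord, Koekkoek and van Dijk \cite{LKD}:
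\begin{equation}\tag{FT}
\begin{aligned}
x_{n+1}&=x_n+\big(\mu-\tfrac12v_n^+\big)h_n+\sqrt{v_n^+}\,\Delta_nZ,\\
v_{n+1}&=v_n+\kappa(\lambda-v_n^+)h_n+\theta\sqrt{v_n^+}\,\Delta_nW .
\end{aligned}
\end{equation}

The set $\cP=\{p\in\RR:\E e^{pX_T}<\infty\}$ is an open interval containing $[0,1]$. For $p\in\cP$ we consider the worst case weak error
\[
\cE_p=\sup\big\{|\E f(x_N)-\E f(X_T)|:\ f\text{ measurable},\ |f(x)|\le e^{px}\text{ for all }x\in\RR\big\}.
\]
Thus $\cE_0$ is the total variation norm of the difference of the two laws and controls puts and digital options, while $\cE_1$ controls calls. For $p\notin\cP$, the value $\E f(X_T)$ need not exist. Our only assumption is
\begin{itemize}
\item[(N)] {\it $\rho\neq1$ or $\theta\neq2\kappa$.}
\end{itemize}

\begin{theorem}\label{thm-main}
Assume (N) and let $p\in\cP$. There are $C,\Delta_0>0$ such that (D) and (FT) satisfy
\[
\cE_p\le C\Delta
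\]
on every grid with $\Delta\le\Delta_0$.
\end{theorem}

The next result identifies the leading term and shows that order one is exact for every parameter set satisfying (N). We call $\delta\in(0,1)$ \emph{admissible} for $p\in\cP$ if $\delta<\nu(1-1/r)$ for some $r>1$ with $rp\in\cP$. Such $\delta$ always exist, and for $p=0$ the condition is $\delta<\min\{1,\nu\}$. For the scheme (D) with $\nu\ge1/2$ we call every $\delta\in(0,1)$ admissible.

\begin{theorem}\label{thm-exp}
Assume (N). For each of the two schemes there is a function $\cK\colon[0,T]\times\RR\to\RR$, independent of the grid, with the following properties for all $p\in\cP$.

(1) We have $\sup_t\int e^{px}|\cK(t,x)|\dd x<\infty$. If $\delta$ is admissible for $p$, then
\[
\E f(x_N)-\E f(X_T)=\sum_{n=0}^{N-1}h_n\int_{t_n}^{t_{n+1}}\!\!\int_\RR f(x)\cK(t,x)\dd x\dd t+O(\Delta^{1+\delta})
\]
as $\Delta\to0$, uniformly over measurable $f$ with $|f(x)|\le e^{px}$.

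(2) On equidistant grids, $\cE_p/\Delta$ converges to a limit in $(0,\infty)$.
\end{theorem}

If (N) fails, then $X_T$ is an affine function of $V_T$, and the order depends on the Feller index.

\begin{theorem}\label{thm-crit}
Let $\rho=1$ and $\theta=2\kappa$, and consider (D).

(1) For $p\in\cP$ there are $c,C,\Delta_0>0$ such that, on equidistant grids with $\Delta\le\Delta_0$,
\[
c\,\Delta^{\min\{1,\nu/2\}}\le\cE_p\le C\Delta^{\min\{1,\nu/2\}}.
\]

(2) If $f\in C^2(\RR)$ has compact support, then $|\E f(x_N)-\E f(X_T)|\le C_f\Delta$ on all grids.
\end{theorem}

In particular, for the payoffs of \cite[Theorem 1.1]{AN}, the weak error of (D) is $O(\Delta)$ for all parameters without exception.

\subsection{Remarks}

\begin{rmk}
For the symmetrized and the absorbed Euler scheme, Mickel and Neuenkirch \cite{MN} proved weak order one if $\nu>1$, and every order below $\nu$ if $\nu\le1$. Their payoffs are $C^6$ functions of $(X_T,V_T)$ with polynomially bounded derivatives. They point out that their method does not extend to schemes which take negative values, such as (FT).

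Schemes which sample $V$ exactly are analysed in \cite{Zheng,MN2}. Alfonsi and Lombardo \cite{AL} reach arbitrary order for smooth payoffs, either by sampling $V$ exactly or by using the Ninomiya--Victoir scheme with $\nu\ge1/2$. For the CIR process alone see \cite{A1,A2,BD} and the recent preprint \cite{PC}. We know of no earlier proof of order one for measurable payoffs and all $\nu>0$ for a scheme which discretizes both components.
\end{rmk}

\begin{rmk}
The experiments in \cite[Section 2]{AN} show rates close to one for puts and digital options at Feller indices $0.63$ and $0.36$. Theorem \ref{thm-main} covers these cases, and Theorem \ref{thm-exp} justifies Richardson extrapolation for them. For SDEs with smooth coefficients, such expansions are due to Talay and Tubaro \cite{TT} and, for measurable payoffs, to Bally and Talay \cite{BT}.
\end{rmk}

\begin{rmk}
We do not use the Kolmogorov PDE. Instead we exploit that both schemes are affine Markov chains up to a term containing $v_n^-$, which is of size $\Delta$. Several ingredients have precedents. Backward recursions for Laplace transforms are used in \cite{BD,CR2,MN} to bound the probability of negative values, and exponential moments of Euler schemes for $V$ are studied in \cite{CR1}. Conditioning on $W$ when $|\rho|<1$ is the argument of Romano and Touzi \cite{RT}. The strategy of deducing total variation bounds from a smooth error estimate and a regularization property appears, for instance, in Bally and Rey \cite{BR}.
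\end{rmk}

\begin{rmk}
We only consider payoffs depending on $X_T$. When (N) fails, we make no claim about (FT), nor about measurable payoffs on non-equidistant grids.
\end{rmk}

\section{Auxiliary Results}

After a shift of the payoff we may assume $x_0=\mu=0$. We write $z=p+iu$ and $\jz=1+|z|$. Constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, may depend on the model parameters, on $T$, on $p$ and on auxiliary exponents. They never depend on $u$ or on the grid. The mesh $\Delta$ is always assumed to be sufficiently small.

For a signed measure $m$ on $\RR$ put
\[
\|m\|_p=\int e^{px}\,|m|(\mathrm{d}x),\qquad \widehat m(z)=\int e^{zx}\,m(\mathrm{d}x).
\]
We also write $\|\cdot\|_0$ for the total variation norm on other spaces. Let $\pi$ and $\pi_\Delta$ be the laws of $X_T$ and $x_N$, and let $\Phi$ and $\Phi_\Delta$ be their transforms. Then $\cE_p=\|\pi_\Delta-\pi\|_p$. If $\eta>0$ and $\|m\|_{p\pm\eta}<\infty$, then Plancherel's theorem and the Cauchy--Schwarz inequality on the two half-lines give
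\begin{equation}\label{planch}
\|m\|_p\le C_\eta\sum_{\pm}\Big(\int_\RR|\widehat m(p\pm\eta+iu)|^2\dd u\Big)^{1/2}.
\end{equation}

\subsection{The transform of the log-price}

Set
\[
b=\kappa-\rho\theta z,\qquad F_0=\tfrac12(z^2-z),\qquad F(z,w)=\tfrac12\theta^2w^2-bw+F_0,
\]
and let $\psi=\psi(\cdot\,;z)$ solve $\psi'=F(z,\psi)$, $\psi(0)=0$. We use the affine transform formula in the following form, see \cite{AP,FM,KM}. A real number $p$ lies in $\cP$ if and only if $\psi(\cdot\,;p)$ exists on $[0,T]$. If $\re z\in\cP$, then $\psi(\cdot\,;z)$ exists on $[0,T]$, is holomorphic in $z$, and
\[
\Phi(z)=\exp\big(v_0\psi(T)+\kappa\lambda I\big),\qquad I=\int_0^T\psi(t)\dd t.
\]
Define $G(t)=\partial_wF(z,\psi(t))=\theta^2\psi(t)-b$, and define $d$ by
\[
d^2=b^2-2\theta^2F_0=\kappa^2+\theta(\theta-2\rho\kappa)z-\theta^2(1-\rho^2)z^2,\qquad\re d\ge0.
\]
Condition (N) says precisely that $d^2$ is not constant in $z$. We have
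\begin{equation}\label{rel}
\psi''=G\psi',\qquad G'=\theta^2\psi',\qquad G^2=2\theta^2\psi'+d^2 .
\end{equation}
Hence $U(t)=\exp(-\frac12\int_0^tG)$ solves $U''=d^2U/4$ with $U(0)=1$ and $U'(0)=b/2$, so that
\begin{equation}\label{U}
U(t)=\frac{(d+b)e^{dt/2}+(d-b)e^{-dt/2}}{2d},\qquad U(T)=\exp\Big(\frac{bT-\theta^2I}{2}\Big).
\end{equation}
The first expression is even in $d$. It is therefore an entire function of $z$, and it is bounded by $Ce^{C|z|}$.

\begin{lemma}\label{lem-ric}
The following hold locally uniformly in $p\in\cP$.

(1) On $[0,T]$ we have $\re\psi\le C$, $\re G\le C$ and $|\psi|\le C\jz^2$.

(2) Under (N) we have, for large $|u|$,
\[
|U(T)|^{-1}+|\Phi(z)|+|G(T)+d|+|\psi'(T)|\le Ce^{-c\sqrt{|u|}}.
\]
\end{lemma}

\begin{proof}
(1) The difference $F(p,\re w)-\re F(z,w)$ equals $\frac12(\rho u+\theta\operatorname{Im}w)^2+\frac12(1-\rho^2)u^2\ge0$. By comparison, $\re\psi(t;z)\le\psi(t;p)\le C$. The equation $\psi'=(\theta^2\psi/2-b)\psi+F_0$ has a coefficient whose real part is bounded above, and so $|\psi|\le C|F_0|$.

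(2) As $|u|\to\infty$ we have $d^2\sim\theta^2(1-\rho^2)u^2$ if $|\rho|<1$, and $d^2\sim i\theta(\theta-2\rho\kappa)u$ if $|\rho|=1$. In both cases $\re d\ge c\sqrt{|u|}$ and $|d|\le C|u|$. From $(d+b)(d-b)=-2\theta^2F_0$ we get $|d\pm b|\asymp|u|$. This gives the bound for $U(T)$. The other bounds follow from
\[
|\Phi(z)|\le C|U(T)|^{-\nu},\qquad G(T)+d=\frac{(d-b)e^{-dT/2}}{U(T)},\qquad 2\theta^2\psi'=G^2-d^2.\qedhere
\]
\end{proof}

\subsection{Properties of the discretization schemes}

Let $\mathcal F_n$ be generated by $(W,B)$ up to time $t_n$, and let $h=h_n$. For complex $c_1,c_2$ with $|2c_2h|<1$ we have
\[
\E\exp\big(c_1\Delta_nW+c_2(\Delta_nW)^2\big)=(1-2c_2h)^{-1/2}\exp\Big(\frac{c_1^2h}{2(1-2c_2h)}\Big).
\]
Since $v^+=v+v^-$, it follows for $z,w\in\CC$ with $\theta^2h|w|\le1$ that
\begin{equation}\label{step}
\E\big[e^{z(x_{n+1}-x_n)+wv_{n+1}}\,\big|\,\mathcal F_n\big]=\exp\big(\alpha_h(w)+\beta_h(z,w)v_n+\gamma_h(z,w)v_n^-\big).
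\end{equation}
For (FT) the coefficients are $\alpha_h=\kappa\lambda hw$, $\gamma_h=hF(z,w)$ and $\beta_h=w+\gamma_h$. For (D), with $\tilde w=w/(1+\kappa h)$, they are
\begin{align*}
\alpha_h&=ah\tilde w-\tfrac12\log\big(1-\tfrac12\theta^2h\tilde w\big),\qquad \beta_h=\tilde w-\tfrac12hz+\gamma_h,\\
\gamma_h&=\frac h2\Big(\frac{(\rho z+\theta\tilde w)^2}{1-\frac12\theta^2h\tilde w}+(1-\rho^2)z^2\Big).
\end{align*}
If $|z|,|w|\le R$ with $R\ge1$ and $\theta^2hR\le1$, then Taylor expansion gives $\gamma_h=O(hR^2)$ and
\begin{equation}\label{taylor}
\alpha_h=\kappa\lambda hw+h^2\alpha^{(2)}+O(h^3R^3),\qquad \beta_h=w+hF(z,w)+h^2\beta^{(2)}+O(h^3R^4).
\end{equation}
Here $\alpha^{(2)}=\beta^{(2)}=0$ for (FT), while for (D)
\[
\alpha^{(2)}=-\kappa^2\lambda w+\tfrac1{16}\theta^4w^2,\qquad
\beta^{(2)}=\kappa^2w-\kappa\theta w(\rho z+\theta w)+\tfrac14\theta^2w(\rho z+\theta w)^2.
\]
For (D) we also have $\beta_h(0,-s)=-s/(1+\kappa h+\theta^2hs/2)$. Thus, if $s\ge0$ and $h(1+s)$ is small, both schemes satisfy
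\begin{equation}\label{real}
\begin{aligned}
\alpha_h(-s)&=-\kappa\lambda hs\,\big(1+O(h+hs)\big),\\
0\le\gamma_h(0,-s)\le s+\beta_h(0,-s)&=hs\big(\kappa+\tfrac12\theta^2s\big)\big(1+O(h+hs)\big).
\end{aligned}
\end{equation}

Given $m\le N$, $z$ and a terminal value $w_m$, put $A_m=0$ and define backwards
\begin{equation}\label{rec}
w_n=\beta_{h_n}(z,w_{n+1}),\qquad A_n=A_{n+1}+\alpha_{h_n}(w_{n+1}),\qquad\gamma_n=\gamma_{h_n}(z,w_{n+1}).
\end{equation}
Let $M_n=\exp(zx_n+w_nv_n+A_n)$. If $\theta^2\Delta|w_n|\le1$ for all $n$, then \eqref{step} gives $\E[M_{n+1}|\mathcal F_n]=M_ne^{\gamma_nv_n^-}$, and hence
\begin{equation}\label{tele}
\E M_m-M_0=\sum_{n<m}\E\big[M_n\big(e^{\gamma_nv_n^-}-1\big)\big].
\end{equation}
For this it suffices that $M_m$ and all $M_n1_{\{v_n<0\}}$ are integrable, because integrability of $M_{n+1}$ implies that of $M_n1_{\{v_n\ge0\}}$.

\begin{lemma}\label{lem-scheme}
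Both schemes have the following properties, uniformly in $n\le N$.

(1) For $r\ge2$ we have $\E\max_{j\le n}|v_j-v_0|^r\le Ct_n^{r/2}$, with $C$ locally bounded in $v_0$.

(2) There is $c_0>0$ with $\E\exp(c_0v_n^-/\Delta)\le C$.

(3) For every $\delta<\nu$ we have $\PP(v_n<0)\le C\Delta^\delta$.

(4) For $p\in\cP$ we have $\E e^{px_n}\le C$.
\end{lemma}

\begin{proof}
(1) The increment $v_{n+1}-v_n$ is the sum of a term bounded by $Ch_n(1+|v_n|)$ and a martingale difference with $L^r$-norm at most $C\sqrt{h_n}(1+\|v_n\|_{L^r})$. The claim follows from the inequalities of Burkholder--Davis--Gundy, Minkowski and Gronwall.

(2) Let $s=c_0/\Delta$, with $c_0$ small, and $\eta=sh_n\le c_0$. Evaluate the coefficients in \eqref{step} at $(z,w)=(0,-s)$ and use \eqref{real}. We have $\alpha\le-\kappa\lambda\eta/2$. For $v<0$ we have $\beta v+\gamma v^-\le-sv$, and for $v\ge0$ we have $e^{\beta v}\le e^{-sv(1-C\eta)}\le e^{-sv}+C_1\eta$. Therefore
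\[
\E e^{-sv_{n+1}}\le e^{-\kappa\lambda\eta/2}\big(\E e^{-sv_n}+C_1\eta\big).
\]
By induction, $\E e^{-sv_n}\le\max\{1,2C_1/(\kappa\lambda)\}$. Finally, $e^{sv^-}\le1+e^{-sv}$.

(3) Fix a small $\eps>0$ and apply \eqref{rec} with $z=0$ and $w_m=-s$, where $s=\Delta^{\eps-1}$. By \eqref{real}, the numbers $s_n=-w_n$ satisfy $0<s_0\le\dots\le s_m=s$. Moreover $A_n\le0$, $\gamma_n\ge0$, $\sum\gamma_n\le s$ and
\[
\log\frac s{s_0}=(1+o(1))\sum_{n<m}h_n\big(\kappa+\tfrac12\theta^2s_{n+1}\big),\qquad
A_0=-(1+o(1))\,\kappa\lambda\sum_{n<m}h_ns_{n+1}.
\]
It follows that $M_0\le C(s_0/s)^{\nu-\eps}e^{-s_0v_0}\le Cs^{-(\nu-\eps)}$. Let $\Pi=\max_n\PP(v_n<0)$ and $r=\nu/\eps>1$. By (2) and H\"older's inequality, the right hand side of \eqref{tele} is at most
\[
s\max_n\E\big[v_n^-e^{2sv_n^-}\big]\le Cs\Delta\,\Pi^{1-1/r}.
\]
Since $\PP(v_m<0)\le\E M_m$ for every $m$, we obtain $\Pi\le C\Delta^{(1-\eps)(\nu-\eps)}+C\Delta^\eps\Pi^{1-1/r}$. So either $\Pi\le2C\Delta^{(1-\eps)(\nu-\eps)}$ or $\Pi\le(2C)^r\Delta^{\nu}$.

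(4) Choose $r>1$ with $rp\in\cP$. For a small $\eps>0$, the solution of $\chi'=F(rp,\chi)+\eps$, $\chi(0)=0$, exists on $[0,T]$. Fix $m$ and set $\chi_n=\chi(t_m-t_n)$. By \eqref{taylor},
\[
\beta_{h_n}(rp,\chi_{n+1})-\chi_n=-\eps h_n+O(h_n^2)\in[-2\eps h_n,0].
\]
Let $S_n=\sum_{j<n}h_j(1+v_j^-)$. By \eqref{step}, $\exp(rpx_n+\chi_nv_n-C_2S_n)$, $n\le m$, is a supermartingale for some constant $C_2$. Hence $\E\exp(rpx_m-C_2S_m)\le C$. By Jensen's inequality and (2), each exponential moment of $S_m$ is bounded for small $\Delta$. H\"older's inequality completes the proof.
\end{proof}

From now on we use \eqref{rec} with $m=N$ and $w_N=0$, so that $\E M_N=\Phi_\Delta(z)$. Suppose that $p\in\cP$, $\re A_n\le C$ and $|w_n|+|\gamma_n|\le C\Delta^{-2/3}$ for all $n$. Then the $n$-th term in \eqref{tele} has modulus at most
\[
C|\gamma_n|\;\E\Big[e^{px_n}\cdot v_n^-\exp\big(C\Delta^{-2/3}v_n^-\big)\cdot1_{\{v_n<0\}}\Big].
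\]
We apply H\"older's inequality with an exponent $r$ such that $rp\in\cP$ for the first factor, and with a large exponent for the second. Lemma \ref{lem-scheme} then gives, for every admissible $\delta$,
\begin{equation}\label{defect}
|\Phi_\Delta(z)-M_0|\le C\Delta^{1+\delta}\sum_n|\gamma_n| .
\end{equation}
For (D) with $\nu\ge1/2$ the left hand side is zero.

\subsection{The discrete Riccati recursion}

Write $\tau_n=T-t_n$, and $h(s)=h_n$ for $s\in(\tau_{n+1},\tau_n]$. Let $P(t)$ and $Q(t)$ be the values at $w=\psi(t)$ of
\[
\beta^{(2)}-\tfrac12F\,\partial_wF\qquad\text{and}\qquad\alpha^{(2)}-\tfrac12\kappa\lambda F,
\]
respectively. With $J(s,t)=\exp\int_s^tG$ define
\[
\Lambda(s,z)=Q(s)+P(s)\Big(v_0J(s,T)+\kappa\lambda\int_s^TJ(s,t)\dd t\Big),\qquad L_\Delta(z)=\int_0^Th(s)\Lambda(s,z)\dd s.
\]
Lemma \ref{lem-ric} (1) gives $|J(s,t)|\le e^{C(t-s)}$ for $s\le t$, and $|\Lambda(s,z)|\le C\jz^6$. The next lemma does not require (N).

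\begin{lemma}\label{lem-low}
Let $p\in\cP$, let $\delta$ be admissible, and let $\jz\le\Delta^{-1/7}$. Then
\[
\big|\Phi_\Delta(z)-\Phi(z)\big(1+L_\Delta(z)\big)\big|\le C\Delta^{1+\delta}\jz^{12}.
\]
\end{lemma}

\begin{proof}
Put $R=\jz^2$, so that $\Delta R^3\le\Delta^{1/7}$. By Lemma \ref{lem-ric} (1) and \eqref{rel}, we have $\psi^{(j)}=O(R^{j+1})$ for $j\le3$. Likewise $G=O(R)$, $P=O(R^3)$, $P'=O(R^4)$, $Q=O(R^2)$ and $Q'=O(R^3)$. Let $\eta_n=w_n-\psi(\tau_n)$. If $|\eta_{n+1}|\le1$, then \eqref{taylor} gives
\[
\eta_n=J(\tau_{n+1},\tau_n)\eta_{n+1}+h_n^2P(\tau_{n+1})+O\big(h_n|\eta_{n+1}|^2+h_n^2R^2|\eta_{n+1}|+h_n^3R^4\big).
\]
In particular $|\eta_n|\le(1+Ch_n)|\eta_{n+1}|+Ch_n^2R^3$. Since $\eta_N=0$, backward induction shows $|\eta_n|\le C\Delta R^3\le1$ for all $n$. The remainder above is therefore $O(h_n\Delta^2R^6)$, and solving the linear recursion yields
\[
\eta_n=Y_\Delta(\tau_n)+O(\Delta^2R^6),\qquad Y_\Delta(t)=\int_0^th(s)P(s)J(s,t)\dd s.
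\]
Note that $Y_\Delta$ has Lipschitz constant $O(\Delta R^4)$. Using \eqref{taylor} again,
\begin{align*}
\alpha_{h_n}(w_{n+1})-\kappa\lambda\int_{\tau_{n+1}}^{\tau_n}\psi\dd t&=\kappa\lambda h_n\eta_{n+1}+h_n^2Q(\tau_{n+1})+O(h_n\Delta^2R^6)\\
&=\int_{\tau_{n+1}}^{\tau_n}\big(\kappa\lambda Y_\Delta+hQ\big)\dd t+O(h_n\Delta^2R^6).
\end{align*}
Summation gives $\re A_n\le C$ and $M_0=\Phi(z)\exp(L_\Delta(z)+O(\Delta^2R^6))$. As $L_\Delta=O(\Delta R^3)$ and $|\Phi|\le C$, we get $M_0=\Phi(1+L_\Delta)+O(\Delta^2R^6)$. It remains to apply \eqref{defect} with $\sum|\gamma_n|\le CR^2$.
\end{proof}

Now let $\rho=1$ and $\theta=2\kappa$. With $\zeta=z/\theta$, the function $\omega=\psi+\zeta$ solves $\omega'=\frac12\theta^2\omega^2-\kappa\omega$. Writing $s_t=1-e^{-\kappa t}$ and $x_*=-(v_0+\kappa\lambda T)/\theta$, we find $\cP=(-\infty,1/s_T)$ and
\begin{equation}\label{critPhi}
\omega(t)=\frac{\zeta e^{-\kappa t}}{1-s_tz},\qquad\Phi(z)=e^{x_*z}(1-s_Tz)^{-\nu}e^{v_0\omega(T)} .
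\end{equation}
In particular $|\Phi(z)|\asymp\jz^{-\nu}$. Because this decay is slow, we need an estimate on a much longer frequency range. Put
\[
\sigma^2=\frac{\theta^2}8\sum_nh_n^2\le C\Delta,\qquad \nu'=\begin{cases}\nu,&\nu\ge1/2,\\0,&\nu<1/2.\end{cases}
\]

\begin{lemma}\label{lem-crit}
Let $\rho=1$, $\theta=2\kappa$, $p\in\cP$ and $|z|\le\Delta^{-2/3}$. Then (D) satisfies, on arbitrary grids,
\[
\big|\Phi_\Delta(z)-\Phi(z)e^{\sigma^2z^2/2}\big|\le C\Delta\jz^{1-\nu'}\log(1+\jz).
\]
\end{lemma}

\begin{proof}
For $|u|\le1$ this follows from Lemma \ref{lem-low}. Let $|u|\ge1$. Then $|\omega(t)|\asymp|z|/(1+t|z|)$, and $\Delta|z|\le\Delta^{1/3}$.

Set $\omega_n=w_n+\zeta$, and suppose that $\frac12\le|\omega_{n+1}/\omega(\tau_{n+1})|\le2$. Then $c\le|\omega_{n+1}|\le C|z|$. With $h=h_n$ and $w=w_{n+1}$ we have
\[
\tilde w+\zeta=\omega_{n+1}-\kappa h(\omega_{n+1}-\zeta)+O(h^2|z|)=\omega_{n+1}\big(1+O(h|z|)\big),
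\]
so $\gamma_n=\frac12h\theta^2\omega_{n+1}^2(1+O(h|z|))$. Since $z/2=\kappa\zeta$, it follows that
\[
\omega_n=\omega_{n+1}\Big(1+h\big(\tfrac12\theta^2\omega_{n+1}-\kappa\big)+O\big(h^2|z||\omega_{n+1}|\big)\Big).
\]
Taking reciprocals, we get
\[
\frac1{\omega_n}=\frac{1+\kappa h}{\omega_{n+1}}-\frac{\theta^2h}2+O(h^2|z|).
\]
The values $1/\omega(\tau_n)$ satisfy the same recursion, because $1/\omega$ is bounded and $(1/\omega)'=\kappa/\omega-\theta^2/2$. Hence $|1/\omega_n-1/\omega(\tau_n)|\le C\tau_n\Delta|z|$. As $|1/\omega(t)|\ge ct$, we obtain
\[
\omega_n=\omega(\tau_n)\big(1+O(\Delta|z|)\big).
\]
By backward induction, our supposition and this estimate hold for all $n$. In particular $w_0=\psi(T)+O(\Delta|z|)$, and
\begin{equation}\label{sums}
\sum_nh_n|\omega_{n+1}|\le C\log\jz,\qquad\sum_n|\gamma_n|+\int_0^T|\omega'|\dd t\le C|z|.
\end{equation}
Next, $\alpha_h(w)=\kappa\lambda h\tilde w+\theta^4h^2\tilde w^2/16+O(h^3|z|^3)$ and $\tilde w=\omega_{n+1}-\zeta+O(h|z|)$. Thus
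\[
\alpha_{h}(w_{n+1})=\kappa\lambda h(\omega_{n+1}-\zeta)+\tfrac1{16}\theta^2h^2z^2+O\big(h^2|z||\omega_{n+1}|+h^3|z|^3\big).
\]
Let $\sigma_n^2=\frac18\theta^2\sum_{j\ge n}h_j^2$. Summing and using \eqref{sums}, we arrive at
\[
A_n=\kappa\lambda\int_0^{\tau_n}\psi\dd t+\tfrac12\sigma_n^2z^2+O\Big(\Delta|z|\big(\log\jz+\sigma_n^2|z|^2\big)\Big).
\]
The remainder is at most $1+\sigma_n^2|z|^2/4$, while $\re z^2=2p^2-|z|^2$. Therefore $\re A_n\le C$ and
\[
\big|M_0-\Phi(z)e^{\sigma^2z^2/2}\big|\le C|\Phi(z)|\,\Delta|z|\big(\log\jz+\sigma^2|z|^2\big)e^{-\sigma^2|z|^2/4}\le C\Delta\jz^{1-\nu}\log\jz.
\]
Finally, $\Phi_\Delta(z)-M_0$ vanishes if $\nu\ge1/2$. Otherwise it is $O(\Delta|z|)$ by \eqref{defect} and \eqref{sums}.
\end{proof}

\subsection{Smoothing by the schemes}

To control high frequencies we use only a short initial time interval, on which the variance is very likely to stay near $v_0$. This is why the Feller index plays no role here.

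\begin{lemma}\label{lem-1d}
Let $\xi$ have a bounded unimodal density $q$. Let $\Gamma\colon\RR\to\RR$ be measurable, and assume that it is $C^1$ on an interval $\cJ$, with $|\Gamma'/D-1|\le\eta\le1/2$ on $\cJ$ for some $D\ne0$. Then for all $r\in\RR$
\[
\|\Law(\Gamma(\xi)+r)-\Law(\Gamma(\xi))\|_0\le2\PP(\xi\notin\cJ)+2\eta+2|r|\,\|q\|_\infty/|D|.
\]
\end{lemma}

\begin{proof}
On the event $\{\xi\in\cJ\}$, the variable $\Gamma(\xi)$ has the density $(q/|\Gamma'|)\circ\Gamma^{-1}$ on $\Gamma(\cJ)$. Its $L^1$-distance from $|D|^{-1}(q\circ\Gamma^{-1})1_{\Gamma(\cJ)}$ is at most $\eta$. The latter function is unimodal, so its variation is at most $2\|q\|_\infty/|D|$.
\end{proof}

Let $\cN_\ell$ be the centred normal law with variance $\ell^2$. Put $H=\delta_0-\cN_\ell$, where $\delta_0$ is the unit mass at zero.

\begin{lemma}\label{lem-smooth}
Let $p\in\cP$ and $0<\eps<1/20$. Assume one of the following:
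\begin{itemize}
\item[(a)] (N) holds and $\ell=\Delta^\eps$;
\item[(b)] (N) fails, the scheme is (D), the grid is equidistant and $\ell=\Delta^{1/2+\eps}$.
\end{itemize}
Then $\|H^{*K}*\pi_\Delta\|_p\le C_K\Delta^2$ for every sufficiently large fixed integer $K$.
\end{lemma}

\begin{proof}
Put $\tau=\Delta^{\eps/2}$. A \emph{block} is a sequence of consecutive steps whose total length lies in $[\tau,2\tau]$. Start the scheme at the beginning of a block with variance $v\in[v_0/2,2v_0]$. Let $\mathsf X$ be the increment of the log-price over the block, and let $\mathsf V$ be the variance at its end. We claim that, uniformly in the block and in $v$,
\begin{equation}\label{shift}
\|\Law(\mathsf X+r,\mathsf V)-\Law(\mathsf X,\mathsf V)\|_0\le C\tau^{1/4}\big(1+|r|/\ell\big),\qquad r\in\RR.
\end{equation}

\emph{Step 1: \eqref{shift} implies the lemma.} Take $K$ consecutive blocks, starting at time zero. Let $\pi_\Delta^\circ$ be the law of $x_N$ restricted to the event that each of these blocks starts with variance in $[v_0/2,2v_0]$. Lemma \ref{lem-scheme} (1) gives $\|\pi_\Delta-\pi_\Delta^\circ\|_0\le C_K\tau^K$.

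The measure $\pi_\Delta^\circ$ is obtained by composing the $K$ restricted block kernels with the kernel of the remaining steps. All these kernels commute with translations of $x$. In $H^{*K}*\pi_\Delta^\circ$ we may therefore attach one factor $H$ to each block kernel. Integrating \eqref{shift} against $\cN_\ell(\mathrm dr)$ shows that each of the resulting signed kernels has norm at most $C\tau^{1/4}$. Hence
\[
\|H^{*K}*\pi_\Delta\|_0\le C_K\tau^{K/4}.
\]
Choose $r>1$ with $rp\in\cP$. Then $\|H^{*K}*\pi_\Delta\|_{rp}\le C_K$ by Lemma \ref{lem-scheme} (4). H\"older's inequality $\|\cdot\|_p\le\|\cdot\|_0^{1-1/r}\|\cdot\|_{rp}^{1/r}$ gives the assertion for large $K$.

It remains to prove \eqref{shift}. We relabel the times of the block as $0=t_0<\dots<t_m$.

\smallskip
\emph{Step 2: the case $|\rho|<1$.} Given $W$, the value $\mathsf V$ is fixed and $\mathsf X$ is normal with variance $(1-\rho^2)\sum h_nv_n^+$. By Lemma \ref{lem-scheme} (1), this variance is at least $c\tau$ outside an event of probability $C\tau$. The left hand side of \eqref{shift} is thus at most $C(\tau+|r|\tau^{-1/2})$. This suffices, since $\ell=\tau^2$.

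\smallskip
\emph{Step 3: reduction to a Gaussian walk for $|\rho|=1$.} Let $\cI=[\frac45\sqrt v,\frac65\sqrt v]$. For $y,y'\in\cI$ set
\[
g_n(y,y')=\begin{cases}\sqrt{(1+\kappa h_n)y'^2-ah_n}-y'&\text{for (D)},\\[2pt]
\big((y'-y)^2-\kappa(\lambda-y^2)h_n\big)/(2y)&\text{for (FT)}.\end{cases}
\]
Extend $g_n$ to $\RR^2$ so that it is $C^1$ in $y'$ and
\[
|g_n|\le C(h_n+|y'-y|^2),\qquad|\partial_{y'}g_n|\le\min\big\{\tfrac12,\,C(h_n+|y'-y|)\big\}.
\]
For (D) this is possible because $g_n$ depends only on $y'$ and is $O(h_n)$ in $C^1(\cI)$. For (FT), continue the square $(y'-y)^2$ by its tangent lines beyond $|y'-y|=\frac25\sqrt v$, and replace the other occurrences of $y$ by the nearest point of $\cI$.

Define a Markov chain $y=(y_0,\dots,y_m)$ by $y_0=\sqrt v$ and
\[
y_{n+1}+g_n(y_n,y_{n+1})=y_n+\tfrac\theta2\Delta_nW.
\]
On the event $\{y\in\cI^{m+1}\}$, the variances of the scheme along the block are $y_0^2,\dots,y_m^2$, by \eqref{square} and (FT). Eliminating $\Delta_nW$ from the log-price, we get $(\mathsf X,\mathsf V)=(\Xi(y),y_m^2)$ on this event, where
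\[
\Xi(y)=\frac\rho\theta(y_m^2-y_0^2)-\frac{\iota\rho}\theta\sum_{n<m}(y_{n+1}-y_n)^2+\sum_{n<m}h_n\varphi_n(y_n,y_{n+1}).
\]
For (FT) we have $\iota=0$ and $\varphi_n(y,y')=(\rho\kappa/\theta-\frac12)y^2-\rho\kappa\lambda/\theta$. For (D) we have $\iota=1$ and
\[
\varphi_n(y,y')=-\frac{y^2}2+\frac{2\rho\,y\,g_n(y,y')}{\theta h_n}=-\frac{y^2}2+\frac\rho\theta\,y\Big(\kappa y'-\frac a{y'}\Big)+O(h_n)\quad\text{in }C^1(\cI^2).
\]
In both cases $\nabla\varphi_n$ is bounded on $\cI^2$, and
\begin{equation}\label{grad}
(\partial_y+\partial_{y'})\varphi_n(y,y')=\Big(\frac{2\rho\kappa}\theta-1\Big)y+O(|y'-y|+h_n).
\end{equation}
We put $\Xi=0$ outside $\cI^{m+1}$.

We compare $y$ with the Gaussian walk $\tilde y_n=\sqrt v+\frac\theta2W_{t_n}$. Let $s^2=\theta^2h_n/4$, and let $\phi_s$ be the density of $\cN_s$. The transition density of the chain is $\phi_s(y'-y+g_n)(1+\partial_{y'}g_n)$. Let $y'$ be normal with mean $y$ and variance $s^2$. The relative entropy of the Gaussian transition with respect to that of the chain is then
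\begin{multline*}
\E\Big[\frac{(y'-y)g_n}{s^2}+\frac{g_n^2}{2s^2}-\log(1+\partial_{y'}g_n)\Big]\\
=\E\Big[\frac{g_n^2}{2s^2}+\partial_{y'}g_n-\log(1+\partial_{y'}g_n)\Big]\le Ch_n,
\end{multline*}
where we used Gaussian integration by parts. The chain rule for relative entropy and Pinsker's inequality give $\|\Law(y)-\Law(\tilde y)\|_0\le C\sqrt\tau$. Also $\PP(\tilde y\notin\cI^{m+1})\le C\tau$. It therefore suffices to prove \eqref{shift} for the pair $(\Xi(\tilde y),\tilde y_m^2)$.

\smallskip
\emph{Step 4: case (a) with $|\rho|=1$.} Pick $t_k\in[t_m/3,2t_m/3]$. Let $e_0=e_m=0$ and $e_k=1$, and let $e_n$ be linear in $t_n$ in between. Set
\[
\xi=\tilde y_k-\tilde y_0-\frac{t_k}{t_m}(\tilde y_m-\tilde y_0),\qquad y^\circ=\tilde y-\xi e.
\]
Then $\xi$ is centred normal with variance $\asymp\tau$. It is independent of $y^\circ$, and $y_m^\circ=\tilde y_m$. By Gaussian tail bounds we have, outside an event of probability $C\sqrt\tau$,
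\[
\max_n|y_n^\circ-\sqrt v|\le\tau^{1/4},\qquad\max_n|y^\circ_{n+1}-y^\circ_n|\le\Delta^{1/3}.
\]
Fix such a $y^\circ$. Put $\Gamma(s)=\Xi(y^\circ+se)$ and $\cJ=[-\tau^{1/4},\tau^{1/4}]$. For $s\in\cJ$, the path $y^\circ+se$ lies in $\cI^{m+1}$ and its increments are $O(\Delta^{1/3})$. Since $\sum|e_{n+1}-e_n|=2$, the sum of squares in $\Xi$ contributes $O(\Delta^{1/3})$ to $\Gamma'$. By \eqref{grad}, and since $\Delta^{1/3}\le\tau^{5/4}$,
\[
\Gamma'(s)=D+O(\tau^{5/4}),\qquad D=\Big(\frac{2\rho\kappa}\theta-1\Big)\sqrt v\,\sum_{n<m}h_ne_n.
\]
By (N) we have $|D|\asymp\tau$. Lemma \ref{lem-1d}, applied conditionally on $y^\circ$, gives the bound $C(\tau^{1/4}+|r|\tau^{-3/2})$. As $\ell=\tau^2$, this proves \eqref{shift}.

\smallskip
\emph{Step 5: case (b).} Now let $y^\circ$ be the linear interpolation between $\tilde y_0$ and $\tilde y_m$. Write $\tilde y=y^\circ+\xi e$, where $\xi>0$, $e_0=e_m=0$ and $\sum(e_{n+1}-e_n)^2=1$. The increments of $\tilde y$ are i.i.d.\ normal. Hence $\xi$ is independent of $(y^\circ,e)$, and $2\xi/(\theta\sqrt\Delta)$ has the chi distribution with $m-1$ degrees of freedom. Chi densities are unimodal and uniformly bounded, so the density of $\xi$ is unimodal and at most $C\Delta^{-1/2}$.

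Let $\xi_0=\frac\theta2\sqrt{(m-1)\Delta}\asymp\sqrt\tau$ and $\cJ=[\xi_0-\tau,\xi_0+\tau]$. Since $\E(\xi-\xi_0)^2\le C\Delta$, we have $\PP(\xi\notin\cJ)\le C\Delta/\tau^2\le C\sqrt\tau$. Moreover $\E\max_n|\tilde y_n-y_n^\circ|^2\le C\tau$. Thus, outside an event of probability $C\sqrt\tau$,
\[
\max_n|y_n^\circ-\sqrt v|\le\tau^{1/4},\qquad\max_n|e_n|\le\tau^{-1/4}.
\]
Fix such $(y^\circ,e)$ and let $\Gamma(s)=\Xi(y^\circ+se)$. For $s\in\cJ$, the path $y^\circ+se$ lies in $\cI^{m+1}$, and the sum of its squared increments equals $s^2$ plus a constant. Hence
\[
\Gamma'(s)=-2s/\theta+O(\tau^{3/4})=-(2\xi_0/\theta)\big(1+O(\tau^{1/4})\big).
\]
Lemma \ref{lem-1d} gives the bound $C(\tau^{1/4}+|r|(\tau\Delta)^{-1/2})$. As $\ell=\tau^2\sqrt\Delta$, this proves \eqref{shift}.
\end{proof}

We will also use that $\widehat H(z)=1-e^{\ell^2z^2/2}$ satisfies, for $\ell\le1$,
\begin{equation}\label{H}
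|\widehat H(z)|\le C\ell^2|z|^2,\qquad|1-\widehat H(z)^K|\le C_Ke^{-\ell^2u^2/2}.
\end{equation}

\section{Proof of the Main Results}

\subsection{Proof of Theorem \ref{thm-main}}

By Lemma \ref{lem-ric}, the function $\Phi(z)\Lambda(T-t,z)$ is holomorphic on the strip $\{\re z\in\cP\}$. It is real for real $z$, and it is $O(e^{-c\sqrt{|u|}})$, uniformly in $t$ and locally uniformly in $p$. By Fourier inversion and Cauchy's theorem there is a real function $\cK$ with
\[
\int_\RR e^{zx}\cK(t,x)\dd x=\Phi(z)\Lambda(T-t,z),\qquad|\cK(t,x)|\le C_pe^{-px}\quad\text{for all }p\in\cP.
\]
Since $\cP$ is open, $\sup_t\int e^{px}|\cK(t,x)|\dd x<\infty$ for $p\in\cP$. Let $\pi'_\Delta$ be the signed measure with density $\sum_nh_n\int_{t_n}^{t_{n+1}}\cK(t,\cdot)\dd t$. Its transform is $\Phi L_\Delta$, and $\|\pi'_\Delta\|_p\le C\Delta$. It is therefore enough to show that $m=\pi_\Delta-\pi-\pi'_\Delta$ satisfies
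\begin{equation}\label{goal}
\|m\|_p\le C\Delta^{1+\delta}
\end{equation}
for every admissible $\delta$.

Choose $\delta'>\delta$ and $\eta>0$ such that $\delta'$ is admissible for $p\pm\eta\in\cP$. Let $\eps=(\delta'-\delta)/25$ and $\ell=\Delta^\eps$, and split
\begin{equation}\label{split}
m=H^{*K}*m+(\delta_0-H^{*K})*m.
\end{equation}
By \eqref{planch}, \eqref{H} and Lemma \ref{lem-ric} (2), we have $\|H^{*K}*(\pi+\pi'_\Delta)\|_p\le C_K\ell^{2K}$. Together with Lemma \ref{lem-smooth}, this shows that the first term in \eqref{split} has norm $O(\Delta^2)$ for a large fixed $K$.

The second term has the transform $(1-\widehat H^K)\widehat m$, which we estimate on the lines $\re z=p\pm\eta$. For $|u|\le\Delta^{-2\eps}$ it is $O(\Delta^{1+\delta'-24\eps})$ by Lemma \ref{lem-low}. This range contributes $O(\Delta^{1+\delta'-25\eps})=O(\Delta^{1+\delta})$ to the $L^2$-norm. For $|u|>\Delta^{-2\eps}$ we use that $\widehat m$ is bounded, by Lemma \ref{lem-scheme} (4). By \eqref{H}, this range contributes less than any power of $\Delta$. Now \eqref{planch} gives \eqref{goal}. \qed

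\subsection{Proof of Theorem \ref{thm-exp}}

Part (1) is \eqref{goal}. On equidistant grids it implies
\[
\lim_{\Delta\to0}\frac{\cE_p}\Delta=\int_\RR e^{px}\Big|\int_0^T\cK(t,x)\dd t\Big|\dd x.
\]
So we must show that $L(z)=\int_0^T\Lambda(s,z)\dd s$ does not vanish identically on the strip. By the definition of $\Lambda$,
\[
L=v_0Y(T)+\int_0^T(\kappa\lambda Y+Q)\dd t,\qquad\text{where}\quad Y'=GY+P,\quad Y(0)=0.
\]

Since $G=-2U'/U$, the functions $G(T)$, $\psi(T)$ and $\psi'(T)$ of $z$ extend meromorphically to $\CC$. The function $I$ does not. Indeed, if it did, then it could have no poles, because $U(T)=\exp((bT-\theta^2I)/2)$ is entire. So $U(T)$ would have no zeros. As it is of exponential type and real on the real axis, Hadamard's theorem would give $U(T)=e^{c_1+c_2z}$ with real $c_2$. Then $|U(T)|$ would be constant on the imaginary axis, contradicting Lemma \ref{lem-ric} (2). We conclude:
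\begin{equation}\label{mero}
\text{if $L=m_1I+m_2$ with $m_1,m_2$ meromorphic on $\CC$ and $m_1\not\equiv0$, then $L\not\equiv0$.}
\end{equation}

\emph{The scheme (FT).} Here $P=-G\psi'/2$ and $Q=-\kappa\lambda\psi'/2$. By \eqref{rel}, $Y(t)=-\frac12\psi'(t)\int_0^tG$. Integration by parts and the identity $\psi G=2\psi'-2F_0+b\psi$ give
\[
\int_0^TY\dd t=\tfrac12\psi(T)(bT-\theta^2I)+\psi(T)-F_0T+\tfrac12bI.
\]
Thus $L$ has the form required in \eqref{mero}, with
\[
m_1=\tfrac12\kappa\lambda b-\tfrac12\theta^2\big(v_0\psi'(T)+\kappa\lambda\psi(T)\big),\qquad m_1(0)=\tfrac12\kappa^2\lambda\neq0.
\]

\emph{The scheme (D).} Put $\bar b=\kappa+\rho\theta z$ and $q=\frac12((1-\rho^2)z^2-z)$. Substituting $\rho z+\theta\psi=(G+\kappa)/\theta$ into the definition of $P$, and using the Riccati equation for $Q$, we find
\[
P=\frac{\kappa^2b-\bar bG^2}{4\theta^2}-\frac{qG}2,\qquad Q=\Big(\frac{\theta^2b}8-\kappa^2\lambda\Big)\psi-\frac a2\psi'-\frac{\theta^2F_0}8.
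\]
With \eqref{rel} one checks that $Y(t)=\frac q2-k_0G(t)+(k_1+k_2t)\psi'(t)$, where
\[
k_0=\frac1{4\theta^2}\Big(\frac{\kappa^2b}{d^2}-\bar b\Big),\qquad k_1=-\frac{q/2+k_0b}{F_0},\qquad k_2=-\frac{\bar b}2-\theta^2k_0
\]
are rational functions of $z$. Integration gives
\begin{equation}\label{L}
\begin{aligned}
L={}&-\frac{ab}2\,I+v_0Y(T)+\kappa\lambda\Big[\Big(\frac q2+k_0b\Big)T+(k_1+k_2T)\psi(T)\Big]\\
&-\frac a2\psi(T)-\frac{\theta^2F_0T}8 .
\end{aligned}
\end{equation}
If $a\ne0$, then \eqref{mero} applies.

Let $a=0$, that is $\theta^2=4\kappa\lambda$. Write $\bar\rho=\sqrt{1-\rho^2}$, and let $z=iu$ with $u\to+\infty$. Under (N) we have $b/d^2=O(1)$ and $d/u\to\theta\bar\rho$. Hence $k_1=O(1)$, and by Lemma \ref{lem-ric} (2) we have $\psi'(T)\to0$ and
\[
\frac{k_0}u\to-\frac{i\rho}{4\theta},\qquad\frac{k_2}u\to-\frac{i\rho\theta}4,\qquad\frac{G(T)}u\to-\theta\bar\rho,\qquad\frac{\psi(T)}u\to-\frac{\bar\rho+i\rho}\theta.
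\]
Inserting these limits into \eqref{L} yields
\[
\lim_{u\to\infty}\frac{\re L(iu)}{u^2}=-\frac{v_0(1-\rho^2)+\kappa\lambda T\rho^2}4<0.
\]
So $L\not\equiv0$ in this case as well. \qed

\subsection{Proof of Theorem \ref{thm-crit}}

In both parts we compare $\pi_\Delta$ with $\pi*\cN_\sigma$. Put $m=\pi_\Delta-\pi*\cN_\sigma$.

\smallskip
\emph{Part (1).} Here $\sigma^2=\theta^2T\Delta/8$. We first show that
\begin{equation}\label{compare}
\|m\|_p=O(\Delta)\quad\text{if }\nu\ge2,\qquad\|m\|_p=o(\Delta^{\nu/2})\quad\text{if }\nu<2.
\end{equation}
Use \eqref{split} with $\ell=\Delta^{1/2+\eps}$ and a small $\eps>0$. By \eqref{planch} and \eqref{H},
\[
\|H^{*K}*\pi*\cN_\sigma\|_p\le C_K(\ell/\sigma)^{2K}\sigma^{-1/2}.
\]
With Lemma \ref{lem-smooth}, the first term in \eqref{split} therefore has norm $O(\Delta^2)$ for large $K$. In the second term, the frequencies $|u|>\Delta^{-1/2-2\eps}$ contribute less than any power of $\Delta$, by \eqref{H}. On the remaining range Lemma \ref{lem-crit} applies. It bounds the $L^2$-norms in \eqref{planch} by $C\Delta$ if $\nu>3/2$, and otherwise by
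\[
C\Delta^{1-(1/2+2\eps)(3/2-\nu')}|\log\Delta|^2\le C\Delta^{1/4+\nu'/2-3\eps}|\log\Delta|^2.
\]
Since $1/4+\nu'/2>\nu/2$ for all $\nu>0$, this proves \eqref{compare} if $\eps$ is small.

By \eqref{critPhi}, $X_T$ has the law of $x_*+\xi_1+\xi_2$ with independent $\xi_1,\xi_2$. Here $\xi_1$ has the gamma density $q(x)=cx^{\nu-1}e^{-x/s_T}1_{\{x>0\}}$, and $\xi_2\ge0$ is compound Poisson with $\E e^{p\xi_2}<\infty$.

For the upper bound we claim that
\[
\int e^{px}|q(x+r)+q(x-r)-2q(x)|\dd x\le C|r|^{\min\{2,\nu\}}e^{|pr|},\qquad r\in\RR.
\]
This is clear for $|r|>1$. For $|r|\le1$, the region $x\le2|r|$ contributes $O(|r|^\nu)$, and the rest contributes at most $Cr^2\int_{|r|}^\infty e^{px}|q''(x)|\dd x$. As $x\downarrow0$ we have $q''(x)=O(x^{\nu-3})$, and $q''(x)=O(1)$ if $\nu=2$. This proves the claim. Integrating against $\cN_\sigma(\mathrm dr)$ and convolving with the law of $x_*+\xi_2$ gives $\|\pi*\cN_\sigma-\pi\|_p\le C\sigma^{\min\{2,\nu\}}$. Together with \eqref{compare} this is the upper bound.

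For the lower bound, first let $\nu<2$ and $\cJ=[x_*-1,x_*]$. Then $\pi(\cJ)=0$, whereas
\[
(\pi*\cN_\sigma)(\cJ)\ge\PP(\xi_2=0)\,\PP(\xi_1\le\sigma)\,\cN_1([-2,-1])\ge c\sigma^\nu.
\]
By \eqref{compare} we get $\pi_\Delta(\cJ)\ge c\Delta^{\nu/2}$. So the single payoff $1_\cJ$ already has an error of this order.

Now let $\nu\ge2$. We have $\cE_p\ge|\Phi_\Delta(z)-\Phi(z)|$ for each fixed $z=p+iu$. Lemma \ref{lem-crit} and $|\Phi(z)|\asymp\jz^{-\nu}$ give
\[
\liminf_{\Delta\to0}\frac{\cE_p}\Delta\ge c|z|^2\jz^{-\nu}-C\jz^{1-\nu}\log(1+\jz).
\]
The right hand side is positive for large $u$.

\smallskip
\emph{Part (2).} Since $f$ is bounded, it suffices to consider small $\Delta$. Taylor's formula gives
\[
\Big|\int f\dd(\pi*\cN_\sigma-\pi)\Big|\le\tfrac12\sigma^2\|f''\|_\infty\le C_f\Delta.
\]
Let $\varrho$ be an even Schwartz function with integral one whose Fourier transform is supported in $[-1,1]$. Let $f_\Delta$ be the convolution of $f$ with $\Delta^{-1/2}\varrho(\cdot/\sqrt\Delta)$. Then $\|f-f_\Delta\|_\infty\le C\Delta\|f''\|_\infty$. By Fourier inversion and Lemma \ref{lem-crit} with $p=0$,
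\[
\Big|\int f_\Delta\dd m\Big|\le C\Delta\int_\RR|\widehat f(iu)|\,(1+|u|)\log(2+|u|)\dd u.
\]
The integral is finite by the Cauchy--Schwarz inequality, because $f$ and $f''$ lie in $L^2(\RR)$. Since $\|m\|_0\le2$, the three estimates together prove the claim. \qed

\end{document}
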